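\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\inv}{inv}

\title[A metaplectic obstruction for commutators]{The Hasse Principle for Commutators in $\SL_n$\\ and the Metaplectic Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be the ring of integers of a totally imaginary number field. We show that the metaplectic kernel obstructs the equation $XYX^{-1}Y^{-1}=A$ in $\SL_n(\cO)$. It follows that for every $n\ge3$ there are rings $\cO$ over which this equation violates the Hasse principle, and we give an explicit example over the Eisenstein integers. Under a hypothesis on the small primes, the obstruction decides exactly which locally soluble $A$ are commutators in every finite quotient. For $n=3$, under the generalized Riemann hypothesis and some conditions on $\cO$ and $A$, it is the only obstruction to solving the equation.
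\end{abstract}

\maketitle

\section{\bf Introduction}

A basic problem about a perfect group is to describe the elements $A$ for which the equation
\begin{equation}\label{E:main}
[X,Y]:=XYX^{-1}Y^{-1}=A
\end{equation}
has a solution. For $\SL_n$ over the ring of integers of a number field, this is a question about integral points on an affine variety. One first asks whether the Hasse principle holds: is a matrix which is a commutator over every completion itself a commutator? In this paper we show that the answer is negative for every $n\ge 3$, and we identify the responsible invariant.

\subsection{\bf Fields and local rings}
Let $n\ge 3$. By a theorem of Thompson \cite{T}, every element of $\SL_n$ over a field is a commutator, apart from certain scalars when $n\equiv2\bmod 4$. Over a number field these scalars already fail to be commutators over some completion. Sourour \cite{So} gave a short proof for nonscalar matrices over large fields. Shalev \cite{Sh} conjectured that every element of $\SL_n(\Z_p)$ is a commutator. Avni, Gelander, Kassabov and Shalev \cite{AGKS} showed that over a local ring whose residue field has more than $n+1$ elements, every element of $\SL_n$ with nonscalar reduction is a commutator. So the local conditions are very weak.

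\subsection{\bf Arithmetic groups}
The global results for $n\ge3$ have mostly been upper bounds for the number of commutators needed to write a matrix; see Newman \cite{N}, Dennis--Vaserstein \cite{DV} and the survey \cite{HSVZ}. The problem of describing the single commutators was taken up by Ghosh, Meiri and Sarnak \cite{GMS}, whose work is the closest to ours. They proved that an element of $\SL_2(\Z)$ is a commutator once it is one in every finite quotient, congruence quotients being insufficient, and that this fails for certain groups $\SL_2(\Z[1/p])$. Their obstruction lives on Markoff surfaces and comes from trace identities special to $\SL_2$. We know of no earlier failure of the Hasse principle for (\ref{E:main}) in $\SL_n$ with $n\ge3$.

\subsection{\bf Results}
Throughout, $n\ge 3$ and $K$ is a totally imaginary number field, with ring of integers $\cO$. Its group of roots of unity $\mu$ has order $w$, and $\Gamma=\SL_n(\cO)$. A finite place $v$ has completion $K_v\supset\cO_v\supset\fp_v$ and residue field of order $Nv$.

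\begin{thm}\label{T:A}
Suppose there is a prime $\ell\mid w$ such that $Nv\equiv1\bmod n$ for all $v\mid\ell$.
\begin{itemize}
\item[(i)] Some coset of a finite index subgroup of $\Gamma$ contains no commutator.
\item[(ii)] Infinitely many conjugacy classes of $\Gamma$ consist of matrices which are commutators in $\SL_n(K)$ and in every $\SL_n(\cO_v)$, but not in $\Gamma$.
\end{itemize}
\end{thm}

For a given $n$, the hypothesis holds for the field of $n\ell$-th roots of unity, where $\ell$ is any prime not dividing $n$. For $n=3$ it holds for every imaginary quadratic field in which $2$ is inert. Our running example is the matrix
\begin{equation}\label{E:ex}
A_\omega=\omega\begin{pmatrix}1+4\omega&8&0\\ 8&1-4\omega+16\omega^2&0\\0&0&1\end{pmatrix}\in\SL_3(\Z[\omega]),\qquad \omega=e^{2\pi i/3}.
\end{equation}
It is a commutator modulo every nonzero ideal, but it is not a commutator.

The obstruction takes values in a quotient of $\mu$. When $n$ is prime to $w$ it amounts to a single invariant $\ob(A)$, defined in \S\ref{S:finite}. Our next two results are converses.

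\begin{thm}\label{T:B}
Suppose that $n$ is prime to $w$ and that $Nv>n$ for all $v\mid w$. Then $A\in\Gamma$ is a commutator in every finite quotient of $\Gamma$ if and only if it is a commutator modulo every nonzero ideal and $\ob(A)=1$.
\end{thm}

\begin{thm}\label{T:C}
Assume the Riemann hypothesis for Dedekind zeta functions (GRH). Suppose that $[K:\Q]\ge4$, that $\omega\notin K$, and that $K$ has no prime of norm $2$ or $3$. Let $A\in\SL_3(\cO)$ have distinct eigenvalues, none equal to $1$, and be nonscalar modulo each prime above $3$. Then $A$ is a commutator in $\SL_3(\cO)$ if and only if $\ob(A)=1$.
\end{thm}

All three theorems apply, for instance, to $\SL_3(\Z[e^{2\pi i/5}])$. Only Theorem \ref{T:C} is conditional, and we prove no such converse for $n\ge 4$. Our results say nothing about $\SL_n(\Z)$, whose metaplectic kernel is trivial. The method also gives non-commutators in $\SL_n(\Q[t])$ for every $n\ge3$ (Proposition \ref{P:poly}).

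\subsection{\bf The method}
If $A$ is the scalar given by a primitive $n$-th root of unity, then (\ref{E:main}) has only one solution up to conjugacy. Hence, in a metaplectic cover of degree prime to $n$, only one lift of $A$ is a commutator. On the other hand, $\Gamma$ maps onto metaplectic covers of its congruence quotients, so it also meets the other lifts.

These covers go back to Bass--Milnor--Serre \cite{BMS}, Moore \cite{Mo} and Matsumoto \cite{Ma}. Central non-commutators in covers of finite simple groups were found by Blau \cite{Bl}. The use of $K_2$ to bound word lengths from below is due to van der Kallen \cite{vdK} and Dennis--Vaserstein \cite{DV}, who treated polynomial rings over fields of infinite transcendence degree. In Theorem \ref{T:C}, primitive roots are used in the way Cooke and Weinberger \cite{CW} used them for division chains.

\section{\bf Commutators in the Steinberg Group}

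\subsection{\bf Lifting commutators}
Let $\Lambda$ be a local ring, a finite ring, a polynomial ring in one variable over a field, or $\cO$. Then the stable group $\SL(\Lambda)$ is generated by the elementary matrices $e_{ij}(a)$, and there is a central extension
\[ 1\longrightarrow K_2(\Lambda)\longrightarrow\St(\Lambda)\longrightarrow\SL(\Lambda)\longrightarrow1, \]
with generators $x_{ij}(a)$ lifting $e_{ij}(a)$; see \cite{Mi}. We embed $\GL_n$ in $\SL_{n+1}$ by $g\mapsto\diag(g,\det g^{-1})$, so that $\GL_n(\Lambda)$ acts on $\St(\Lambda)$ by conjugation. For $X,Y\in\GL_n(\Lambda)$, let $X\star Y\in\St(\Lambda)$ be the commutator of any two lifts. If $Z$ commutes with $X$, then $X\star Z$ is central and
\begin{equation}\label{E:twist}
X\star(YZ)=(X\star Y)(X\star Z).
\end{equation}
If $\prod x_i=1$, then by \cite[Lemma 8.3]{Mi},
\begin{equation}\label{E:diag}
\diag(x_i)\star\diag(z_i)=\prod_i\{x_i,z_i\}.
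\end{equation}

We need one result of Stein and Dennis \cite[\S2]{SD}. If $\Lambda$ is local, then $K_2(\Lambda)$ is generated by the symbols $\{a,u\}$ with $a,u\in\Lambda^\times$. For a proper ideal $I$, the map $K_2(\Lambda)\to K_2(\Lambda/I)$ is onto, and its kernel is generated by the symbols with $a\in1+I$.

\subsection{\bf Rigidity}

\begin{lemma}\label{L:rigid}
Let $\Lambda$ be local, and let $\zeta\in\Lambda$ be an $n$-th root of unity whose residue has order $n$. If $X,Y,X_1,Y_1\in\SL_n(\Lambda)$ satisfy $[X,Y]=[X_1,Y_1]=\zeta I_n$, then the element $(X_1\star Y_1)(X\star Y)^{-1}$ of $K_2(\Lambda)$ is killed by $n$.
\end{lemma}

\begin{proof}
The reductions of the matrices $X^iY^j$, $0\le i,j<n$, are eigenvectors for conjugation by $X$ and $Y$, with distinct pairs of eigenvalues. So these matrices form a basis of $M_n(\Lambda)$. Since $X$ is conjugate to $\zeta X$, and $1-\zeta^i$ is a unit for $0<i<n$, the characteristic polynomial of $X$ is $T^n+(-1)^n\det X$. The same holds for $Y$. Thus
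\begin{equation}\label{E:symb}
X^n=Y^n=(-1)^{n-1},\qquad XY=\zeta YX.
\end{equation}
These relations determine the multiplication table of the basis. Hence $X\mapsto X_1$, $Y\mapsto Y_1$ defines an automorphism of the $\Lambda$-algebra $M_n(\Lambda)$. As $\Lambda$ is local, it is conjugation by some $g\in\GL_n(\Lambda)$. Therefore
\[ X_1\star Y_1=g(X\star Y)g^{-1}=(g\star\zeta I_n)(X\star Y), \]
and $(g\star\zeta I_n)^n=g\star I_n=1$ by (\ref{E:twist}).
\end{proof}

\section{\bf Metaplectic Quotients of $\SL_n(\cO)$}

In this section we recall the noncongruence quotients of $\Gamma$, in a form suited to commutators.

\subsection{\bf Hilbert symbols}
Let $(-,-)_v$ be the Hilbert symbol of order $w$ on $K_v$. It defines a map $h_v:K_2(K_v)\to\mu$, which we also apply to $K_2(\cO_v)$. Since the infinite places are complex, the reciprocity law reads
\begin{equation}\label{E:rec}
\prod_{v\ \mathrm{finite}}h_v(x)=1\quad\text{for }x\in K_2(K).
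\end{equation}

\begin{lemma}\label{L:units}
If $v$ lies over the prime $\ell$, then $h_v(K_2(\cO_v))$ is the $\ell$-primary part of $\mu$.
\end{lemma}

\begin{proof}
Tame symbols are trivial on units, so the image is $\ell$-primary. Suppose $\ell\mid w$. The symbol $(-,-)_v^{w/\ell}$ is a nondegenerate form on $K_v^\times/K_v^{\times\ell}$, a space of dimension $[K_v:\Q_\ell]+2\ge3$. The units form a hyperplane, which is too large to be totally isotropic. So some symbol of two units is not an $\ell$-th power in $\mu$.
\end{proof}

For a nonzero ideal $\fq$ of $\cO$, let $\mu_v(\fq)$ be the group generated by the $(a,u)_v$ with $a,u\in\cO_v^\times$ and $a\equiv1\bmod\fq\cO_v$. Set
\[ \mu(\fq)=\prod_{v\mid w}\mu_v(\fq)\subset\mu,\qquad C_\fq=\mu/\mu(\fq). \]
If a high enough power of $\ell$ divides $\fq$, then $\mu(\fq)$ has order prime to $\ell$. If some $v\mid\ell$ does not divide $\fq$, then $C_\fq$ has order prime to $\ell$, by Lemma \ref{L:units}.

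\subsection{\bf The groups $\overline\Gamma_\fq$}
By the result of Stein and Dennis, the maps $h_v$ with $v\mid\fq$ induce a map $h_\fq:K_2(\cO/\fq)\to C_\fq$. It is onto by Lemma \ref{L:units}, and it kills the image of $K_2(\cO)$ by (\ref{E:rec}). Pushing out $\St(\cO/\fq)$ by $h_\fq$ and restricting to $\SL_n$, we get a finite central extension
\[ 1\longrightarrow C_\fq\longrightarrow\overline\Gamma_\fq\longrightarrow\SL_n(\cO/\fq)\longrightarrow1, \]
and the map $\St(\cO)\to\St(\cO/\fq)$ induces a homomorphism $\iota_\fq:\Gamma\to\overline\Gamma_\fq$.

The image of $\iota_\fq$ maps onto $\SL_n(\cO/\fq)$, so it contains all commutators. By (\ref{E:diag}) it contains $C_\fq$. Thus $\iota_\fq$ is onto, and its restriction to the principal congruence subgroup is a surjection
\[ \kappa_\fq:\Gamma(\fq)\longrightarrow C_\fq. \]
These maps are compatible as $\fq$ varies. The map $\kappa_\fq$ kills the normal subgroup $E(\fq)$ of $\Gamma$ generated by the $e_{ij}(a)$ with $a\in\fq$.

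By \cite[Theorems 3.6 and 4.1]{BMS}, $\Gamma(\fq)/E(\fq)$ is cyclic of an explicit order $r\mid w$, and the class of a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\cO)\cap\Gamma(\fq)$ is given by the power residue symbol $\left(\frac ba\right)_r$. So $\ker\iota_\fq=E(\fq)$ when $\mu(\fq)=1$. Every normal subgroup of finite index contains some $E(\fq)$. Hence \emph{every finite quotient of $\Gamma$ is a quotient of some $\overline\Gamma_\fq$ with $\mu(\fq)=1$.}

\subsection{\bf Running example}\label{SS:ex1}
Let $\cO=\Z[\omega]$, $n=3$ and $\fq=(4)$. A $2$-adic unit congruent to $1$ modulo $4$ has an unramified square root, so $C_\fq$ has order $2$. Here $r=2$, and $\kappa_\fq$ is the quadratic residue symbol. The matrix $\omega^{-1}A_\omega$ has determinant $(1+64)-64=1$ and lies in $\Gamma(\fq)$. Since $1+4\omega$ is a prime of norm $13$,
\[ \kappa_\fq(\omega^{-1}A_\omega)=\left(\frac8{13}\right)=-1. \]

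\section{\bf The Obstruction}

\subsection{\bf Definition}\label{SS:def}
We call $A\in\Gamma$ \emph{rigid modulo $\fq$} if $\fq$ is prime to $n$ and, for each $v\mid\fq$, there is a primitive $n$-th root of unity $\zeta_v\in\cO_v$ with $A\equiv\zeta_vI_n\bmod\fq\cO_v$.

For $\zeta=\zeta_v$, the relations (\ref{E:symb}) define an Azumaya algebra over $\cO_v$. It is split, because the residue field is finite. Its generators have determinant $1$, by the formula for the characteristic polynomial in Lemma \ref{L:rigid}. So $\zeta_vI_n$ is the commutator of two elements of $\SL_n(\cO_v)$ which generate the matrix algebra. If $A$ is rigid modulo $\fq$, we may therefore choose $X,Y\in\Gamma$ with $[X,Y]\equiv A\bmod\fq$, and set
\[ \ob_\fq(A)=\kappa_\fq([X,Y]A^{-1})\in C_\fq. \]

\begin{prop}\label{P:ob}
The element $\ob_\fq(A)$ does not depend on $X$ and $Y$. It is trivial if and only if $\iota_\fq(A)$ is a commutator in $\overline\Gamma_\fq$.
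\end{prop}

\begin{proof}
Apply Lemma \ref{L:rigid} to each local factor of $\cO/\fq$. It shows that a different choice changes $\ob_\fq(A)$ by an element killed by $n$. But $C_\fq$ has order prime to $n$, since $\fq$ is prime to $n$. The second assertion follows because $\iota_\fq$ is onto.
\end{proof}

\subsection{\bf Proof of Theorem \ref{T:A}(i)}\label{SS:Ai}
Take $\fq=(\ell^k)$ with $k$ so large that $C_\fq\ne1$. By hypothesis, $\ell\nmid n$ and each $\cO_v$ with $v\mid\ell$ contains a primitive $n$-th root of unity $\zeta_v$. So some $A\in\Gamma$ is rigid modulo $\fq$. We have
\begin{equation}\label{E:shift}
\ob_\fq(BA)=\ob_\fq(A)\,\kappa_\fq(B)^{-1}\quad\text{for }B\in\Gamma(\fq).
\end{equation}
As $\kappa_\fq$ is onto, we may assume that $\ob_\fq(A)\neq1$. Then the coset $A\cdot\ker\iota_\fq$ contains no commutator. \qed

\subsection{\bf Running example}
The scalar $\omega I_3$ is the commutator of $\diag(1,\omega,\omega^2)$ and a cyclic permutation matrix, so $\ob_{(4)}(\omega I_3)=1$. By (\ref{E:shift}) and \S\ref{SS:ex1}, $\ob_{(4)}(A_\omega)=-1$. Thus $A_\omega$ is not a commutator.

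\subsection{\bf Polynomial rings}
Homotopy invariance can take the place of the reciprocity law.

\begin{prop}\label{P:poly}
Let $k$ be a field of characteristic not dividing $n$, and let $k'=k(\zeta)$ with $\zeta$ a primitive $n$-th root of unity. If $K_2(k')$ is not killed by $n$, then $\SL_n(k[t])$ contains a non-commutator. This applies when $k$ is a global field.
\end{prop}

\begin{proof}
The hypothesis forces $k$ to be infinite. Choose $a\in k$ such that $\zeta$ and $\zeta+a$ are not conjugate over $k$. Evaluation at these two points maps $k[t]$ onto $k'\times k'$. Choose lifts $z_1,z_2\in\St(k')$ of $\zeta I_n$ with $(z_1z_2^{-1})^n\neq1$. Since $K_2(k')$ is generated by symbols, both are words in the $x_{ij}$ with $i,j\le n$. So some $\tilde A\in\St(k[t])$, lying over $A\in\SL_n(k[t])$, evaluates to $(z_1,z_2)$.

Suppose $A=[X,Y]$. Then $\tilde A$ differs from $X\star Y$ by an element of $K_2(k[t])=K_2(k)$, which has the same image under both evaluations. Lemma \ref{L:rigid} now gives $(z_1z_2^{-1})^n=1$, a contradiction. For a global field, the hypothesis follows from the surjectivity of the tame symbol at a place of large norm.
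\end{proof}

\section{\bf Local Solutions}

\subsection{\bf Prescribed eigenvalues}
Let $\Lambda$ be a local ring with maximal ideal $\mathfrak m$. For $t=1$, the next lemma is due to Sourour \cite{So} over fields and is proved in \cite{AGKS} over local rings. We follow their induction.

\begin{lemma}\label{L:gauss}
Let $m\ge2$ and $B=1+tM\in\GL_m(\Lambda)$, where $t\in\Lambda$ and $M$ is nonscalar modulo $\mathfrak m$. Let $d_1,\dots,d_m\in1+t\Lambda$ be units with product $\det B$. Then $B$ is conjugate in $\GL_m(\Lambda)$ to $L\diag(d_i)U$, with $L$ lower and $U$ upper unitriangular.
\end{lemma}

\begin{proof}
Write $d_1=1+t\delta$. As $M$ is nonscalar modulo $\mathfrak m$, there is a basis with $e_2=Me_1-\delta e_1$. In this basis $M=\left(\begin{smallmatrix}\delta&r\\ f&N\end{smallmatrix}\right)$, where $f$ is the column $(1,0,\dots,0)$. Then
\[ B=\begin{pmatrix}1&0\\ *&1\end{pmatrix}\begin{pmatrix}d_1&0\\0&1+tM'\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix},\qquad M'=N-td_1^{-1}fr. \]
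We are done if $m=2$, and we conclude by induction if $M'$ is nonscalar modulo $\mathfrak m$. Otherwise choose a row $s\not\equiv0\bmod\mathfrak m$ with $sf=0$, and first conjugate by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. This preserves $\delta$ and $f$, and replaces $M'$ by $M'-d_1^{-1}fs(1+tM')$. Modulo $\mathfrak m$, the new matrix is a scalar plus a matrix of rank one, so it is nonscalar.
\end{proof}

\begin{prop}\label{P:local}
Let $A=\lambda(1+tM)\in\SL_n(\Lambda)$, with $\lambda^n=1$ and $M$ nonscalar modulo $\mathfrak m$. Let $x_1,\dots,x_n$ be units with product $1$, distinct modulo $\mathfrak m$. Suppose that $x_{\sigma(i)}\equiv\lambda x_i\bmod t$ for some permutation $\sigma$. Then (\ref{E:main}) has a solution in $\SL_n(\Lambda)$ with $X$ conjugate to $\diag(x_i)$.
\end{prop}

\begin{proof}
Put $D=\diag(x_i)$ and $D'=\diag(x_{\sigma(i)})$. Lemma \ref{L:gauss}, with $d_i=x_{\sigma(i)}/(\lambda x_i)$, shows that $A$ is conjugate to $(LD')(D^{-1}U)$. A triangular matrix whose diagonal entries are distinct modulo $\mathfrak m$ is conjugate to its diagonal part. So $A=(g_1Dg_1^{-1})(g_2D^{-1}g_2^{-1})$ with $g_1,g_2\in\GL_n(\Lambda)$. Multiplying on the right by diagonal matrices, we may assume $\det g_i=1$. Take $X=g_1Dg_1^{-1}$ and $Y=g_2g_1^{-1}$.
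\end{proof}

Taking $\lambda=t=1$, we recover that nonscalar elements of $\SL_n(K)$ are commutators, as are the elements of $\SL_n(\cO_v)$ with nonscalar reduction when $Nv>n+1$.

\subsection{\bf Smooth points}\label{SS:smooth}
Let $k$ be a field and $X,Y\in\SL_n(k)$. Up to translation, the image of the differential of the commutator map at $(X,Y)$ is
\[ (1-\mathrm{Ad}\,Y)\,\mathfrak{sl}_n+(1-\mathrm{Ad}\,YX^{-1}Y^{-1})\,\mathfrak{sl}_n. \]
So the differential is onto if $X$ and $Y$ have no common nonzero fixed vector in the dual space $M_n(k)/k$; cf.\ \cite[Proposition 3.1]{AGKS}. If $X,Y\in\SL_n(\cO_v)$ satisfy this over $K_v$, then all elements of $\SL_n(\cO_v)$ near $[X,Y]$ are commutators. Such pairs exist for every $v$: take the upper and lower unipotent Jordan blocks. The pairs of \S\ref{SS:def} also qualify.

\subsection{\bf Proof of Theorem \ref{T:A}(ii)}
Keep $\fq$ and $\zeta_v$ as in \S\ref{SS:Ai}. Let $T$ consist of the places with $v\mid\ell$ or $Nv\le n+1$. By \S\ref{SS:smooth}, there are an ideal $\fa\subset\fq$ supported on $T$ and a coset of $\Gamma(\fa)$ whose elements are rigid modulo $\fq$ and are commutators in $\SL_n(\cO_v)$ for all $v\in T$. The map $\kappa_\fq$ is still onto on $\Gamma(\fa)$, because $\kappa_\fa$ is onto. So the coset contains some $A_0$ with $\ob_\fq(A_0)\ne1$.

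These properties are preserved by left multiplication by $e_{ij}(x)$ with $x\in\fa$. We may thus assume that the $(2,1)$ entry $b$ of $A_0$ is nonzero. The matrix $A=e_{12}(x)A_0$ has the same $(2,1)$ entry, so it is nonscalar modulo every $v\nmid b$. At each of the finitely many $v\notin T$ dividing $b$, impose $x\equiv1$ if $A_0$ is scalar modulo $\fp_v$, and $x\equiv0$ if it is not.

For every such $x\in\fa$, Proposition \ref{P:local} shows that $A$ is a commutator over $K$ and over $\cO_v$ for $v\notin T$. It is one for $v\in T$ by construction, and it is not one in $\Gamma$ by Proposition \ref{P:ob}. Finally, $\tr A=\tr A_0+bx$ takes infinitely many values. \qed

\subsection{\bf Running example}
For $v\nmid6$ we have $Nv\ge7$, and $A_\omega$ has nonscalar reduction. At $v=2$, Proposition \ref{P:local} applies with $\lambda=\omega$, $t=4$ and $x_i=\omega^i$. At $v\mid3$, consider the matrices
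\[ X=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad X_1=\begin{pmatrix}1&1&1\\1&-1&0\\0&0&1\end{pmatrix} \]
over $\F_3$. Each of $X^{-1}$, $X_1$, $XX_1$ and the reduction of $A_\omega$ has characteristic polynomial $(T-1)(T^2+1)$. So they are conjugate in $\GL_3(\F_3)=\pm\SL_3(\F_3)$. In particular $X_1=YX^{-1}Y^{-1}$ for some $Y\in\SL_3(\F_3)$, and $[X,Y]=XX_1$.

As $X$ and $X_1$ have order prime to $3$, a matrix which they fix modulo scalars commutes with both. Commuting with $X$, it is block diagonal with upper block in the algebra generated by that of $X$; commuting with $X_1$, it is then scalar. By \S\ref{SS:smooth} and Hensel's lemma, $A_\omega$ is a commutator in $\SL_3(\cO_v)$. This proves the claims made about (\ref{E:ex}).

\section{\bf Commutators in Finite Quotients}\label{S:finite}

From now on, $n$ is prime to $w$. In particular $n$ is odd, and $I_n$ is the only scalar in $\Gamma$.

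\subsection{\bf Local invariants}
Let $A\in\Gamma$. Since $K$ contains no primitive $n$-th root of unity, there is a smallest ideal $\fq_A$, supported on the places dividing $w$, modulo which $A$ is rigid. We set
\[ \ob(A)=\ob_{\fq_A}(A)\in\mu/\mu(\fq_A). \]
Fix a lift $\tilde A\in\St(\cO)$. For a solution of (\ref{E:main}) in $\SL_n(K_v)$, put
\[ \inv_v(X,Y)=h_v\big((X\star Y)\tilde A^{-1}\big)\in\mu. \]
We call the solution \emph{integral} if it lies in $\SL_n(\cO_v)$. On integral solutions, $\inv_v$ is trivial if $v\nmid w$. It is locally constant in any case, because $h_v$ factors through $K_2$ of a finite quotient of $\cO_v$. It follows from the definitions that integral solutions $(X_v,Y_v)$ for $v\mid w$ satisfy
\begin{equation}\label{E:prod}
\prod_{v\mid w}\inv_v(X_v,Y_v)\equiv\ob(A)\mod\mu(\fq_A).
\end{equation}

\begin{lemma}\label{L:eigen}
Let $A\ne I_n$ and $Nv>n$. If $v\mid n$, assume that $A$ has nonscalar reduction. Let $a\in1+\fp_v$. If $A$ is congruent modulo $\fp_v$ to a primitive $n$-th root of unity $\zeta$, assume that $a-1$ lies in the ideal generated by the entries of $A-\zeta$.

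Then there is an integral solution at $v$ for which $X$ is diagonalizable over $\cO_v$, with eigenvalues distinct modulo $\fp_v$. Two of them have ratio $\xi a$, where $\xi^{Nv-1}=1$ and $\xi$ does not depend on $a$. If $n=3$, the eigenvalues are $1$ and $(\xi a)^{\pm1}$.
\end{lemma}

\begin{proof}
If $A$ has nonscalar reduction, put $\lambda=t=1$. Otherwise let $\lambda\in\cO_v$ be the $n$-th root of unity congruent to $A$, and let $t$ generate the ideal of entries of $A-\lambda$. Write $A=\lambda(1+tM)$. In the second case the reduction of $M$ is nonzero and has trace zero, and $v\nmid n$. So $M$ has nonscalar reduction in both cases.

Let $d$ be the order of $\lambda$, let $m=n/d$, and let $g\in\cO_v^\times$ have order $Nv-1$. If $m>1$, use the eigenvalues $\lambda^i(ga)^j$ with $0\le i<d$ and $|j|\le(m-1)/2$. They are distinct modulo $\fp_v$ because $m\le(Nv-1)/d$, and their product is $1$ because $d$ is odd. If $m=1$, use $(\lambda a)^j$ with $|j|\le(n-1)/2$; here $a\equiv1\bmod t$. In either case multiplication by $\lambda$ permutes the eigenvalues modulo $t$, and Proposition \ref{P:local} applies.
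\end{proof}

\begin{prop}\label{P:adjust}
Suppose that $Nv>n$ for all $v\mid w$, that $A\ne I_n$ and that $\ob(A)=1$. Then there are integral solutions $(X_v,Y_v)$ for $v\mid w$, of the type in Lemma \ref{L:eigen}, with $\prod_{v\mid w}\inv_v(X_v,Y_v)=1$. The parameters $a$ may be chosen outside any given finite sets.
\end{prop}

\begin{proof}
The group $\mu_v(\fq_A)$ is cyclic of prime power order. So it is generated by a single symbol $(a,u)_v$, with $a,u\in\cO_v^\times$ and $a\equiv1\bmod\fq_A\cO_v$. Replacing $a$ by $a^{Nv-1}$, we may assume that $a\in1+\fp_v$, and we may also move $a$ slightly. Let $(X_v,Y_v)$ be given by Lemma \ref{L:eigen}.

Let $Z$ act by $u$ and $u^{-1}$ on the two eigenlines of $X_v$ singled out there, and trivially on the others. Then $(X_v,Y_vZ)$ is again an integral solution. By (\ref{E:twist}) and (\ref{E:diag}), its invariant differs by the factor $(\xi a,u)_v$. This equals $(a,u)_v$, since the order of $(\xi,u)_v$ both divides $Nv-1$ and is a power of the residue characteristic. So we can change the left side of (\ref{E:prod}) by any element of $\mu(\fq_A)$.
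\end{proof}

\subsection{\bf Proof of Theorem \ref{T:B}}
The conditions are necessary by Proposition \ref{P:ob}. Conversely, assume them, with $A\neq I_n$, and let $\mu(\fq)=1$. Choose $X,Y\in\Gamma$ with $[X,Y]\equiv A\bmod\fq$, agreeing modulo $\fq\cO_v$ with the solutions of Proposition \ref{P:adjust} for $v\mid w$. Then
\[ \kappa_\fq([X,Y]A^{-1})=\prod_{v\mid w}\inv_v(X_v,Y_v)=1. \]
So $A$ is a commutator in every such $\overline\Gamma_\fq$, and hence in every finite quotient. \qed

\section{\bf The Converse for $\SL_3$}

In this section we prove Theorem \ref{T:C}. We keep its hypotheses and assume that $\ob(A)=1$. We shall construct a solution over $K$ which is integral outside one prime, and then remove the pole at that prime by means of a unit.

\subsection{\bf A parametrization}\label{SS:chart}
Let $k\supset K$ be a field and $\tau\in k$. Let $e,e'\in k^3$ be such that
\[ P=\det(e,e',Ae')\quad\text{and}\quad P'=\det(e',e,A^{-1}e) \]
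are nonzero. Define $X\in\SL_3(k)$ by
\[ Xe=e,\qquad Xe'=Ae',\qquad XAe'=\tau Ae'-e'+\nu e. \]
The trace of $X'=A^{-1}X$ is an affine function of $\nu$ with slope $-P'/P$, and we fix $\nu$ by requiring $\tr X'=\tau+1$. Then, for some $\nu'\in k$,
\[ X'e'=e',\qquad X'e=A^{-1}e,\qquad X'A^{-1}e=\tau A^{-1}e-e+\nu'e'. \]
Both $X$ and $X'$ have characteristic polynomial $(T-1)(T^2-\tau T+1)$.

Let $\tau\ne\pm2$ and $F=k[\epsilon]/(\epsilon^2-\tau\epsilon+1)$. Identify $k^3/ke$ with $F$ by $e'\mapsto1$, $X\mapsto\epsilon$, and identify $k^3/ke'$ with $F$ by $e\mapsto1$, $X'\mapsto\epsilon$. For $z\in F^\times$ there is a unique $Y$ with $YX=X'Y$ and $Ye=e'$ which induces multiplication by $z$. Its determinant is $N(z)P'/P$. Hence $(X,Y)$ solves (\ref{E:main}) in $\SL_3(k)$ when
\[ N(z)=P/P'. \]
Conversely, a solution with this characteristic polynomial arises in this way as soon as $PP'\ne0$, where $e$ is a fixed vector of $X$ and $e'=Ye$. The construction is symmetric under
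\begin{equation}\label{E:sym}
(A,e,e',X,Y,z)\longmapsto(A^{-1},e',e,X',Y^{-1},z^{-1}).
\end{equation}

\subsection{\bf Integrality}
Let $k=K_v$, where $\tau\in\cO_v$ and $v\nmid w(\tau^2-4)$. Suppose that $e,e'$ lie in $V=\cO_v^3$ and that $P'$ is a unit. Then $(e,e',A^{-1}e)$ is a basis of $V$. In this basis, write $Ae'=(*,\rho,\varpi)$, so that $\varpi=-P/P'=-N(z)$.

\begin{lemma}\label{L:int}
\begin{itemize}
\item[(i)] If $z$ is a unit, then $(X,Y)$ is integral.
\item[(ii)] Suppose that $F=K_v\times K_v$ and that $z$ generates a maximal ideal $\fQ$ of $\cO_v[\epsilon]$. View $\epsilon$ in $K_v$ through the corresponding factor. Then
\[ \inv_v(X,Y)=(\varpi,\rho\epsilon)_v^{-1}, \]
and $(X,Y)$ is integral if $\rho\epsilon\equiv1\bmod\fQ$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the above basis. Let $X_0'\in\SL_3(\cO_v)$ be defined like $X'$, but with $\nu'=0$, and let $X_0=AX_0'$. Then
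\[ X'=X_0'e_{23}(\nu'),\qquad X=X_0e_{23}(\nu'),\qquad X_0=\begin{pmatrix}1&*&*\\0&\rho&*\\0&\varpi&*\end{pmatrix}. \]
Taking traces gives $\varpi\nu'=\tau+1-\tr X_0\in\cO_v$.

Since $\tau-2$ is a unit, an $X$-stable lattice is determined by its intersection with $ke$ and its image in $k^3/ke$, and likewise for $X'$. The image of $V$ in $k^3/ke'$ is $\cO_v[\epsilon]$. Its image $J$ in $k^3/ke$ is spanned by $1$ and $(\epsilon-\rho)/\varpi$. So $(X,Y)$ is integral if $\nu'\in\cO_v$ and $zJ=\cO_v[\epsilon]$. This proves (i).

In (ii), $\varpi$ is a uniformizer, $\rho$ is a unit, and $\tr X_0\equiv1+\rho+\rho^{-1}\bmod\fp_v$. If $\rho\epsilon\equiv1\bmod\fQ$, it follows that $\nu'\in\cO_v$. Moreover $\epsilon-\rho$ is then a unit at $\fQ$ and vanishes at the other maximal ideal, so that $J=\fQ^{-1}$. Thus $(X,Y)$ is integral.

It remains to compute the invariant, with no condition on $\rho\epsilon$. We work in $\St(K_v)/\ker h_v$, where the image of $\St(\cO_v)$ gives a splitting $\mathsf s$ over $\SL(\cO_v)$. Let $R$ be the group generated by the $e_{21}(*)$ and $e_{23}(*)$. The matrices $X'$ and $X_0'$ fix $e'$ and agree on $k^3/ke'$, where they have no eigenvalue $1$. So $X'=uX_0'u^{-1}$ for some $u\in R$. Let $Z$ commute with $X$, fix $e$ and induce $z$, and let $\delta=\diag(1,1,\varpi)$. The map $YZ^{-1}$ sends the $X$-stable lattice $\delta V$ to the $X'$-stable lattice $uV$, by the description of stable lattices above. Hence
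\[ Y=u\,g\,\delta^{-1}Z\quad\text{with }g\in\GL_3(\cO_v). \]

We conjugate the lift $\tilde X=\mathsf s(X_0)x_{23}(\nu')$ by these factors in turn. By (\ref{E:diag}), $Z$ multiplies it by $(\varpi,\epsilon)_v$. Next,
\[ \tilde X=x_{32}(\varpi/\rho)\;\mathsf s(\diag(1,\rho,\rho^{-1}))\;x_{12}(b_1)\,x_{13}(b_2)\,x_{23}(b_3+\nu'),\qquad b_i\in\cO_v. \]
After conjugation by $\delta^{-1}$, all the arguments of the $x_{ij}$ are integral. So (\ref{E:diag}) gives $\delta^{-1}\tilde X\delta=(\varpi,\rho)_v\,\mathsf s(\delta^{-1}X\delta)$. Conjugation by $g$ carries $\mathsf s(\delta^{-1}X\delta)$ to $\mathsf s(X_0')$. Finally, by the Steinberg relations, the $x_{21}(*)$ and $x_{23}(*)$ generate a copy of $R$ which is normalized by the stabilizer of $e'$ in $\SL_3(k)$. So $u\,\mathsf s(X_0')u^{-1}=\mathsf s(X_0')x_{23}(\nu')$. Altogether,
\[ Y\tilde XY^{-1}=(\varpi,\rho\epsilon)_v\,\mathsf s(A)^{-1}\tilde X, \]
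which is the stated formula.
\end{proof}

\subsection{\bf Primitive roots}
GRH enters only through the following case of Lenstra's theorem \cite[Theorem 4.6]{Le}. Let $F$ be a number field, let $\eta\in F^\times$ have infinite order, and let $m\ge1$. Let $\gamma\in\mathrm{Gal}(\overline F/F)$ satisfy $\chi(\gamma)-1\in m\widehat\Z^\times$, where $\chi$ is the cyclotomic character, and let $F'/F$ be finite Galois. Then, under GRH, there is a positive density of primes of $F$ whose Frobenius in $F'$ is conjugate to $\gamma$ and modulo which the index of $\langle\eta\rangle$ divides $m$.

\begin{lemma}\label{L:artin}
Assume GRH. Suppose that $F$ contains exactly $w$ roots of unity and that $\beta\in F^\times$ has valuation $-1$ at some prime. Let $\mathcal C$ be a ray class such that $\beta$ is a $w$-th power modulo infinitely many primes in $\mathcal C$. Then $\beta\in\langle\eta\rangle$ modulo infinitely many primes of degree one in $\mathcal C$.
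\end{lemma}

\begin{proof}
Let $H$ be the ray class field. The elements $\gamma$ which induce $\mathcal C$ on $H$ and fix $\beta^{1/w}$ form a nonempty open set. Its image under $\chi$ is open in $\widehat\Z^\times$. So it contains some $\gamma$ with $\chi(\gamma)-1\in m\widehat\Z^\times$ for an integer $m\ge 1$, necessarily divisible by $w$.

Let $b^m=\beta$. By Schinzel's theorem \cite[Theorem 2]{Sc}, if $T^d-\beta$ has abelian Galois group then $\beta^w$ is a $d$-th power, and hence $d\mid w$. It follows that $F^{\rm ab}(b)$ has degree $m/w$ over $F^{\rm ab}$. We may therefore change $\gamma$, keeping its restriction to $F^{\rm ab}$, so that it fixes $b$. Apply Lenstra's theorem with $F'$ the Galois closure of $H(b)$. Modulo almost all of the resulting primes, $\beta$ is an $m$-th power and $\langle\eta\rangle$ contains the $m$-th powers.
\end{proof}

\subsection{\bf Choice of $\tau$ and of local solutions}
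When $\tau=2$, the function $\nu$ of $(e,e')$ is not identically zero. Indeed, $\nu=0$ means that $X=1+(Ae'-e')\otimes\psi$, where $\psi(e')=\psi(Ae')=1$ and $\psi(e)=0$. Then $\tr A^{-1}X=\tr A^{-1}+1-\psi(A^{-1}e')$, which varies with $e$ when $e'$ is a cyclic vector for $A$. The same applies to $\nu'$. Fix $e_0,e_0'\in\cO^3$ with $PP'\nu\nu'\neq0$ at $\tau=2$. Let $S_0$ be a finite set of finite places outside which these four numbers, $3w$ and the discriminant of $A$ are units.

\emph{Places in $S_0$.} By Lemma \ref{L:eigen} and Proposition \ref{P:adjust}, there are integral solutions $(X_v,Y_v)$ for $v\in S_0$ whose invariants have product $1$. Here $X_v$ has eigenvalues $1,x_v^{\pm1}$, distinct modulo $\fp_v$. We may assume that no $x_v^j$ with $|j|\le2$ is an eigenvalue of $A$.

We claim that after a small perturbation $PP'\ne0$. Let $C$ be the conjugacy class of $X_v$ in the algebraic group $\SL_3$. For $X\in C\cap AC$, the matrices $X$ and $X'=A^{-1}X$ have no common eigenvector, by the choice of $x_v$. Their common centralizer is therefore scalar. So the intersection $C\cap AC$ is transversal, and smooth of dimension $4$. If $P=0$, the plane $\Pi=\langle e,e'\rangle$ is $X$-stable, and $e$ is proportional to $(A-x_v^{\pm1})e'$. Given the line through $e'$, this determines $X$ on $\Pi$ up to two choices, and leaves two parameters for $X$. The condition $\tr X'=\tr X$ removes one of them, unless $\Pi$ is one of the three $A$-stable planes. So the locus $P=0$ has dimension at most $3$, and by symmetry so has $P'=0$. We can thus move $X_v$ off both loci. The matrix $Y_v$ can be moved with it, because orbit maps are open. This proves the claim.

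\emph{The trace.} The numbers $x_v+x_v^{-1}-2$ are units. The norm modulo $3$ is a nontrivial character of every ray class group of modulus divisible by $3$, since $\omega\notin K$. Each class is thus a product of one or two classes of norm $-1$. By Dirichlet's theorem there is $\tau\in\cO$, close to $x_v+x_v^{-1}$ for $v\in S_0$, such that $(\tau-2)$ is a product of one or two distinct primes of large residue characteristic and of norm $\equiv2\bmod3$.

Let $F=K(\epsilon)$. It is ramified at these large primes, so it is a field with the same roots of unity as $K$. The construction of \S\ref{SS:chart} is continuous in $\tau$, provided that $z$ is rescaled to keep its norm. So we may assume that $\tr X_v=\tau+1$ for all $v\in S_0$.

\emph{Places dividing $\tau^2-4$.} Let $v\notin S_0$ divide $\tau^2-4$. The matrices $X,X'$ attached to $(e_0,e_0',\tau)$ are integral at $v$, and their reductions are cyclic; when $v\mid\tau-2$ this is because $\nu$ and $\nu'$ are units. They are therefore conjugate in $\GL_3(\cO_v)$. Every unit is the determinant of an integral matrix commuting with $X$: if $v\mid\tau-2$ all units are cubes, and if $v\mid\tau+2$ the fixed line of $X$ splits off. So there is an integral solution at $v$ with $\tr X=\tau+1$ and $PP'\neq0$.

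Let $S$ be the union of $S_0$ and these places.

\subsection{\bf The global construction}
For $v\in S$, let $(e,e',z)$ be the parameters of the local solution. Scaling $e$ and $e'$ by $P$ replaces $P$ by $P^4$. So we may write
\begin{equation}\label{E:pi}
P=N(\pi),\qquad P'=N(\pi'),\qquad z=\pi/\pi'
\end{equation}
with $\pi,\pi'\in(F\otimes K_v)^\times$. After a small perturbation, $e'$ is cyclic for $A$ and $r=\det(e',A^{-1}e',e)$ is nonzero. Then $r$ and $P$ determine $e$ modulo $e'$, and $P'$ is an affine function of slope $-r$ along the line $e+K_ve'$. So $(X,Y)$ is a continuous function of $(e',r,\pi,\pi')$.

We now choose these four parameters globally. Each is taken close to the local ones at $S$ and integral outside $S$. Then $(X,Y)$ is integral at $S$, and its invariants there have product $1$. All congruences below are in rings of $S$-integers.

First choose $e'$ such that $e'$ and $A^{-1}e'$ are independent modulo every $v\notin S$. This is possible because the eigenvectors of $A$ have codimension $2$, and the complement of such a closed subset of affine space satisfies strong approximation \cite[Proposition 3.6]{CX}. Complete $e',A^{-1}e'$ to a basis of $\cO_S^3$ of determinant $1$. In this basis,
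\[ A^{-1}=\begin{pmatrix}0&*&*\\1&a&b\\0&q&c\end{pmatrix},\qquad Ae'=(ac-bq,\,-c,\,q),\qquad e=(x,y,r), \]
where $q\neq0$ and $c$ is prime to $q$. One computes
\begin{equation}\label{E:PP}
P=-(qy+cr),\qquad P'=-yP-r(x+ay+br).
\end{equation}

Choose $r$ prime to $q$. Outside $S$ the extension $F/K$ is unramified, so local units are norms. By Dirichlet's theorem we can choose $\pi'\in F$ with $qN(\pi')\equiv1\bmod r$, generating outside $S$ a prime of degree one which is coprime to $qr$. Finally, let $\pi\in F$ generate outside $S$ a prime of degree one, and satisfy
\[ N(\pi)\equiv1\bmod r,\qquad N(\pi)\equiv-cr\bmod q,\qquad \epsilon N(\pi)\equiv-r\bmod\pi'. \]
There is a ray class $\mathcal C$ of $F$ in which every prime of degree one has such a generator $\pi$.

By (\ref{E:pi}) and (\ref{E:PP}), the congruences modulo $q$ and $r$ make $y$ and $x$ integral outside $S$. Lemma \ref{L:int}(i) shows that $(X,Y)$ is integral at every $v\notin S$ not dividing $PP'$. Modulo $P'$, comparing third coordinates gives $A^{-1}e\equiv(-P/r)e+*e'$. So the third congruence and Lemma \ref{L:int}(ii), applied after the symmetry (\ref{E:sym}), show that $(X,Y)$ is integral at $P'$.

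There remains the place $v_0\notin S$ dividing $P$. There $Ae'\equiv(q/r)e+\rho e'$, and (\ref{E:PP}) gives
\[ \rho\equiv ac-bq-qx/r\equiv qP'/r^2. \]
Thus $\rho\epsilon\equiv\beta^{-1}\bmod\pi$, where $\beta=r^2/(\epsilon qN(\pi'))$ does not depend on $\pi$. The invariants at the places other than $v_0$ have product $1$. By the reciprocity law (\ref{E:rec}) and Lemma \ref{L:int}(ii), $\beta$ is therefore a $w$-th power modulo $\pi$. This is where the hypothesis $\ob(A)=1$ is used.

Since $[K:\Q]\ge4$, there is a unit $\eta\in\cO^\times$ of infinite order. Replacing it by a power, we may assume that it is close to $1$ at $S$ and congruent to $1$ modulo $r$. As $\beta$ has valuation $-1$ at $\pi'$, Lemma \ref{L:artin} lets us choose $\pi$ so that $\beta\equiv\eta^{2j}\bmod\pi$ for some $j$. Replace $\pi'$ by $\eta^j\pi'$. All the previous conditions still hold, and now $\rho\epsilon\equiv1\bmod\pi$. By Lemma \ref{L:int}(ii), the resulting solution is integral at $v_0$ as well. Hence $A$ is a commutator in $\SL_3(\cO)$. The other implication in Theorem \ref{T:C} follows from Proposition \ref{P:ob}. \qed

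\section{\bf Questions}

We end with three problems which our arguments leave open.

\begin{itemize}
\item[(a)] (Higher rank) The counterexamples of Theorem \ref{T:A} are detected in finite noncongruence quotients. They are thus compatible with the profinite Hasse principle of \cite{GMS}, for which Theorem \ref{T:C} is evidence. Is $\ob$ the only global obstruction for larger $n$?

\item[(b)] (Imaginary quadratic fields) The last step of \S7 needs a unit of infinite order. Does Theorem \ref{T:C} hold without one?

\item[(c)] (Bad primes) Which values does $\inv_v$ take on the integral solutions when $v\mid n$ or $Nv\le n$? An answer would remove the hypotheses of Theorem \ref{T:B}.
\end{itemize}

\end{document}
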